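# A sharp local estimate and sharp uniqueness classes for the biharmonic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon and Wheeler proved a local estimate and a uniqueness theorem for solutions of $\partial_tu=-\Delta^2u$ with $|\Delta u|^2\le k_0/t$ on $\mathbb R^n$. We determine exactly which monotone blow-up rates can be allowed. For $a$ nondecreasing and $b$ nonincreasing, the bound $|\Delta u|\le e^{a(|x|)b(t)}$ implies uniqueness if and only if
$$\int^\infty (r/a(r))^3\,dr=\infty\qquad\text{and}\qquad\int_0 (b(t)/t)^{3/4}\,dt<\infty .$$
The second condition is also necessary and sufficient for the local estimate, which we prove from a local, one-sided hypothesis. We obtain the corresponding uniqueness criterion for every polyharmonic heat equation, including the heat equation.

## 1. Introduction

Fix integers $n,m\ge1$ and $0<T<\infty$. Put $q=2m$ and $\gamma=1-1/q$. We study
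$$\partial_tu+(-\Delta)^mu=0. \tag{1}$$
The biharmonic case is $m=2$, $q=4$, $\gamma=3/4$.

A *solution* on $\Omega\times(0,T]$ is a smooth real function satisfying (1) there. It has *initial value* $u_0$ if $u(\cdot,t)\to u_0$ in $\mathcal D'(\Omega)$ as $t\downarrow0$. It is a *null solution* if $u_0=0$.

### 1.1 Previous results

Let $m=2$. Simon and Wheeler [SW] consider solutions that are smooth on $\mathbb R^n\times[0,T]$ and satisfy $|\Delta u|^2\le k_0/t$ everywhere. Their Theorem 1.1 states that if $u_0$ and its derivatives up to order $2n+2$ are bounded on $B_1$, then
$$|\Delta u|^2\le N(1-|x|)^{-4}\qquad\text{for } x\in B_1,\ \ Nt\le(1-|x|)^4 .$$
Their Theorem 1.2 estimates higher derivatives, assuming global bounds on those derivatives. Their Theorem 1.3 gives uniqueness in the class $|\Delta u|^2\le k_0/t$.

For time-independent majorants, the sharp spatial growth condition goes back to Täcklind [Tä]. The strongest biharmonic result I know that allows blow-up at $t=0$ is due to He [He, Theorem 1.3], and it also holds on a class of manifolds. It states that a solution with zero initial value in $L^2_{\rm loc}$ vanishes if, for some $p>0$ and some nondecreasing $L$,
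$$\int_0^Tt^p\int_{B_R}u^2\le e^{L(R)},\qquad \int^\infty (r/L(r))^3dr=\infty. \tag{2}$$
This allows polynomial blow-up in $1/t$. It builds on the second-order work of He and Lee [HL].

For the heat equation, Chung [Ch] proved uniqueness under $|u|\le C\exp(Ct^{-\alpha}+C|x|^2)$ with $\alpha<1$. Ferretti [Fe] treated more general second-order equations. Chung and Kim [CK] constructed a nonzero null solution with $|u|\le C_\varepsilon e^{\varepsilon/t}$ for every $\varepsilon>0$.

Sign conditions for higher-order equations were studied by Kondrat'ev, Eidel'man and Dekhtyaryuk [KE, DE].

### 1.2 Results

Throughout, $a:[0,\infty)\to[1,\infty)$ is nondecreasing and $b:(0,T]\to[1,\infty)$ is nonincreasing. No other regularity is assumed. Define
$$I_b(t)=\int_0^t\Big(\frac{b(s)}s\Big)^{\gamma}ds,\qquad D(\rho,\tau)=\Big(\frac{\rho^q}{\tau}\Big)^{1/(q-1)},$$
and consider the conditions
$$\text{(A)}\quad\int_1^\infty\Big(\frac r{a(r)}\Big)^{q-1}dr=\infty,\qquad\qquad\text{(B)}\quad I_b(T)<\infty .$$

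**Theorem 1 (uniqueness).** For null solutions on $\mathbb R^n\times(0,T]$, the following are equivalent.

1. Conditions (A) and (B) hold.
2. Every null solution with $u\ge-Ce^{Ca(|x|)b(t)}$ for some $C>0$ is zero.
3. Every null solution with $|u|\le e^{a(|x|)b(t)}$ is zero.

The equivalence remains true if the bounds in 2 and 3 are imposed on $\Delta u$ instead of $u$.

For example, let $m=2$. Solutions are determined by their initial values in the class where $|u|$ or $|\Delta u|$ is at most $Ce^{Ca(|x|)b(t)}$, with
$$a(r)=r^{4/3}(\log r)^{1/3}\ \ (r\text{ large}),\qquad b(t)=t^{-1/3}\big(\log\tfrac1t\big)^{-\theta}\ \ (t\text{ small}),\qquad\theta>\tfrac43 .$$
For $\theta=4/3$ uniqueness fails, even with $a\equiv1$. For the heat equation, $b(t)=t^{-1}(\log\frac1t)^{-\theta}$ is admissible exactly when $\theta>2$. Condition (B) closes the gap between [Ch] and [CK].

Let $K(x,t)=(2\pi)^{-n}\int e^{ix\cdot\xi-t|\xi|^q}d\xi$. Let $\kappa=\|K(\cdot,t)\|_{L^1}\ge1$, which does not depend on $t$.

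**Theorem 2 (local estimate).** There are $C_1,c_1>0$, depending only on $n$ and $m$, with the following property. Let $v$ be a solution on $B_d(x)\times(0,t]$ with initial value $v_0\in L^\infty(B_d(x))$, and let $M\ge0$. Suppose that on this cylinder either

- $|v(y,s)|\le Me^{b(s)}$, or
- $m$ is even and $v(y,s)\ge-Me^{b(s)}$.

If $d\ge C_1I_b(t)$, then
$$\Big|v(x,t)-\int_{B_d(x)}K(x-y,t)v_0(y)\,dy\Big|\le\big(M+\kappa\|v_0\|_\infty\big)\,e^{-c_1D(d,t)}. \tag{3}$$

Conversely, suppose (B) fails, and let $t_0\in(0,T]$. Then the supremum of $|v(0,t)|$, over $t\le t_0$ and over null solutions on $\mathbb R^n\times(0,T]$ with $|v|\le e^{b}$, is infinite.

Taking $v=\Delta u$ extends [SW, Theorem 1.1] to all rates satisfying (B). The result is stronger even at the original rate.

**Corollary 3.** Let $m=2$. Let $u$ be a solution on $B_1\times(0,T]$ with initial value $u_0$, and suppose that $\Delta u\ge-k_0t^{-1/2}$ there, where $k_0\ge0$. Put $d=1-|x|$. There is $N=N(n)$ such that, whenever $x\in B_1$, $t\le T$ and $Nt\le d^4$,
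$$|\Delta u(x,t)|\le C(n)\big(\|\Delta u_0\|_{L^\infty(B_1)}+k_0d^{-2}\big).$$
If $u_0\in C^l(\overline B_1)$ with $l\ge2$, then in the same range
$$|\nabla^ju(x,t)|\le C(n,l)\big(k_0+\|u_0\|_{C^l}\big)d^{-j},\qquad 0\le j\le l.$$

Thus Theorems 1.1 and 1.2 of [SW] both follow from a lower bound on $\Delta u$ in the ball alone, with no loss of derivatives.

A one-sided bound does not pass to the difference of two solutions, so nonzero data need a separate statement.

**Theorem 4.** Let $m=2$.

(a) Assume (A) and (B), and let $\Delta u_0$ be a function with $|\Delta u_0|\le Ce^{C|x|^{4/3}}$. Then at most one solution on $\mathbb R^n\times(0,T]$ has initial value $u_0$ and satisfies a bound $\Delta u\ge-Ce^{Ca(|x|)b(t)}$. The same holds with $u_0,u$ in place of $\Delta u_0,\Delta u$.

(b) Some restriction on $u_0$ is necessary. There are two distinct positive solutions, smooth on $\mathbb R^n\times[0,T]$, with the same initial value and with Laplacians bounded below.

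### 1.3 What is new

The main new results are the sufficiency and the necessity of (B), both for uniqueness and for the local estimate, and the fact that (B) combines multiplicatively with (A). The class of [SW] corresponds to $b(t)=O(\log\frac1t)$. By (5) below, so does the class (2) on $\mathbb R^n$. To my knowledge the criterion (B) is new even for $m=1$.

Condition (A) is Täcklind's; we reprove its necessity so as to cover all monotone $a$. Iteration over growing balls and decreasing times is a classical device, used also in [HL, He]. The test-function treatment of sign conditions is in the spirit of [KE], and I claim no novelty for the special case $u\ge0$ of Theorem 1. Theorem 2 is a parabolic analogue of Levinson's log-log theorem (see [LP]), which suggested looking for an integral criterion.

## 2. Preliminaries

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $n$ and $m$.

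We use the standard kernel bounds [Fr, Chapter 9]
$$|\nabla^jK(x,t)|\le C(n,m,j)\,t^{-(n+j)/q}e^{-cD(|x|,t)}. \tag{4}$$
Extended by zero to $t\le0$, $K$ is a fundamental solution of (1) that is smooth away from the origin. Hence distributional solutions of (1) are smooth [Hö, Theorem 4.4.1]. Representing a cut-off of a solution $v$ by means of $K$ and rescaling gives the usual interior estimate
$$|\nabla^jv(x,t)|\le C(n,m,j)\,h^{-j-n-q}\int_{t-h^q}^t\int_{B_h(x)}|v|. \tag{5}$$

**Null solutions are flat at $t=0$.** Let $w$ be a null solution on $\Omega\times(0,T]$. By the Banach–Steinhaus theorem, the formula
$$\varphi\mapsto\int_0^T\langle w(s),\varphi(s)\rangle\,ds$$
defines a distribution on $\Omega\times(-\infty,T)$, and $\langle w(s),\varphi(s)\rangle\to0$ as $s\downarrow0$. Integrating by parts over $s>\varepsilon$ and letting $\varepsilon\to0$ shows that this distribution solves (1). So the extension of $w$ by zero is smooth. In particular, $w$ and all its derivatives are $O(s^N)$ as $s\downarrow0$, for every $N$, locally uniformly in $\Omega$.

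**The Laplacian is a linear bijection on null solutions.** Write (1) as $\partial_tu=\omega\Delta^mu$ with $\omega=(-1)^{m+1}$. If $u$ is null and $\Delta u=0$, then $\partial_tu=0$, so $u=0$. If $v$ is null, then $u=\omega\int_0^t\Delta^{m-1}v\,ds$ is a null solution with $\Delta u=v$. The last sentence of Theorem 1 therefore follows from the rest of that theorem.

**Stability of (A) and (B).** By monotonicity, (A) is equivalent to
$$\sum_{j\ge1}\frac{2^{jq}}{a(2^j)^{q-1}}=\infty. \tag{6}$$
A divergent nonnegative series remains divergent when its terms are truncated at $1$. Also, $x\mapsto x^\gamma$ is subadditive. It follows that, for any $A\ge1$, conditions (A) and (B) pass from $a$ and $b$ to
$$\tilde a(r)=A\big(a(r+A)+r^{1/\gamma}\big),\qquad\tilde b(t)=b(t/2)+\log(T/t). \tag{7}$$

**Lemma 5.** The function $\phi(y)=(1-|y|^2)_+^{q+1}\in C^q_c(\mathbb R^n)$ satisfies
$$\Delta^m\phi-|\nabla\phi|\ge-C\phi .$$

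*Proof.* Put $p=1-|y|^2$. In the unit ball,
$$\Delta^m\phi=(q+1)!\,(2|y|)^q\,p+O(p^2),\qquad|\nabla\phi|=O(p^2).$$
So the left side is nonnegative near the unit sphere. In the rest of the ball it is bounded, and $\phi$ has a positive lower bound. Outside the ball both sides vanish. ∎

**Lemma 6 (one step).** There are $C_0\ge1$ and $c_0\in(0,1]$, depending only on $n$ and $m$, with the following property. Let $v$ be a smooth solution on $\overline B_\rho(x)\times[t-\tau,t]$, where $0<\tau\le\rho^q$, and let $M\ge0$. Suppose that $|v|\le M$, or that $m$ is even and $v\ge-M$. Then
$$|v(x,t)|\le C_0\sup_{B_\rho(x)}|v(\cdot,t-\tau)|+C_0Me^{-c_0D(\rho,\tau)}.$$

*Proof.* By translation and scaling, assume $x=0$, $\rho=1$ and $t=\tau\le1$. Put $S=\sup_{B_1}|v(\cdot,0)|$. Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. For $s<\tau$ set
$$\psi(y,s)=\chi(y)K(y,\tau-s),\qquad H=\partial_s\psi-(-\Delta)^m\psi .$$
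The function $H$ is supported in $1/4\le|y|\le1/2$. By (4), $|H|\le Ce^{-c_0D(1,\tau)}$ for a suitable $c_0$, because the exponential absorbs the negative powers of $\tau-s$.

We have $\frac d{ds}\int v\psi=\int vH$, and $\int v\psi\to v(0,\tau)$ as $s\uparrow\tau$. Hence
$$|v(0,\tau)|\le\kappa S+Ce^{-c_0D(1,\tau)}\sup_{0\le s\le\tau}\int_{B_{1/2}}|v(\cdot,s)|. \tag{8}$$
This proves the lemma when $|v|\le M$.

In the other case $w=v+M$ is a nonnegative solution. As $m$ is even, Lemma 5 gives
$$\frac d{ds}\int w\phi=-\int w\,\Delta^m\phi\le C\int w\phi .$$
Thus $\int w(\cdot,s)\phi\le C(S+M)$ for $0\le s\le\tau$. It follows that $\int_{B_{1/2}}|v(\cdot,s)|\le C(S+M)$. Insert this in (8). ∎

## 3. The local estimate

We prove (3) here. The converse part of Theorem 2 is proved in §5.1.

Let $w=v-K(\cdot,s)*(1_{B_d(x)}v_0)$. This is a null solution on $B_d(x)\times(0,t]$. It satisfies the same hypothesis as $v$, with $M'=M+\kappa\|v_0\|_\infty$ in place of $M$. Write $D=D(d,t)$. We must show that $|w(x,t)|\le M'e^{-c_1D}$.

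For $k\ge0$ put $t_k=2^{-k}t$ and
$$A_k=c_0^{-1}\big[b(t_{k+1})+(k+1)\log(2C_0)+c_1D\big],\qquad\rho_k=A_k^\gamma\,t_{k+1}^{1/q}.$$
Then $D(\rho_k,t_k-t_{k+1})=A_k\ge1$. We also have
$$b(t_{k+1})^\gamma t_{k+1}^{1/q}\le2\int_{t_{k+2}}^{t_{k+1}}\Big(\frac{b(s)}s\Big)^\gamma ds,\qquad t^{1/q}\le I_b(t),\qquad D^\gamma t^{1/q}=d .$$
By subadditivity of $x^\gamma$,
$$\sum_{k\ge0}\rho_k\le CI_b(t)+Cc_1^\gamma d,$$
where $C$ does not depend on $c_1$. Choose $c_1$ small and $C_1$ large, so that $d\ge C_1I_b(t)$ implies $\sum\rho_k\le d/2$.

Define
$$S_k=\max\Big\{|w(y,t_k)|:\ |y-x|\le\sum_{j<k}\rho_j\Big\},$$
so that $S_0=|w(x,t)|$. Apply Lemma 6 on $[t_{k+1},t_k]$, with radius $\rho_k$ and bound $M'e^{b(t_{k+1})}$. This gives
$$S_k\le C_0S_{k+1}+C_0M'(2C_0)^{-k-1}e^{-c_1D}.$$
Iterating, we get $S_0\le C_0^kS_k+M'e^{-c_1D}$ for all $k$.

Since $w$ is flat at time $0$ on $\overline B_{d/2}(x)$, we have $S_k=O(2^{-kN})$ for every $N$. Hence $C_0^kS_k\to0$, and (3) follows. ∎

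**Proof of Corollary 3.** Apply (3) to $v=\Delta u$ with
$$M=k_0t^{-1/2},\qquad b(s)=1+\tfrac12\log(t/s)\quad(0<s\le t).$$
Here $I_b(t)$ is a constant multiple of $t^{1/4}$, so the condition $d\ge C_1I_b(t)$ holds if $N$ is large. Since $t^{-1/2}e^{-c_1D(d,t)}\le Cd^{-2}$, the first estimate follows.

For the second estimate, let constants depend also on $l$, and put $k=k_0+\|u_0\|_{C^l}$. Extend $u_0$ to $\tilde u_0\in C^l_c(\mathbb R^n)$ with norm at most $Ck$. Let $U=K(\cdot,s)*\tilde u_0$, so that $|\nabla^jU|\le Ck$ for $j\le l$.

The function $w=u-U$ is a null solution in $B_1$, and $\Delta w\ge-Cks^{-1/2}$ for $s\le t\le1$. After increasing $N$, the same application of (3), on balls of radius $d/2$, gives
$$|\Delta w(y,s)|\le Cks^{-1/2}e^{-cD(d,s)}\qquad(y\in B_{d/2}(x),\ s\le t).$$
By (5) with $h=(s/2)^{1/4}$,
$$|\partial_s\nabla^jw(x,s)|=|\nabla^j\Delta^2w(x,s)|\le Cks^{-1-j/4}e^{-cD(d,s)}\le Ckd^{-4-j}.$$
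Integrating over $0<s<t\le d^4$ gives $|\nabla^jw(x,t)|\le Ckd^{-j}$. ∎

## 4. Sufficiency in Theorem 1

We prove that statement 1 implies statement 2. That 2 implies 3 is trivial.

We shall apply Theorem 2 on finitely many consecutive time intervals. The next lemma shows that their costs can be added. Define
$$J(s,t)=\int_s^t\Big(\frac{b(\sigma)}{\sigma-s}\Big)^\gamma d\sigma,\qquad\Psi(t)=\int_0^t\Big(\frac{b(\sigma/2)}\sigma\Big)^\gamma d\sigma .$$
Under (B), $\Psi$ is finite, continuous and strictly increasing on $[0,T]$, and $\Psi(0)=0$.

**Lemma 7.** Assume (B), and let $C_b=(2q)^q\Psi(T)^{q-1}$. Then
$$J(s,t)^q\le C_b\big(\Psi(t)-\Psi(s)\big)\qquad(0\le s<t\le T).$$

*Proof.* Suppose first that $s\ge t/2$. Then $J(s,t)^q\le q^qb(s)^{q-1}(t-s)$. Since $b(\sigma/2)\ge b(s)$ for $\sigma\le t$,
$$\Psi(t)-\Psi(s)\ge b(s)^\gamma t^{-\gamma}(t-s),\qquad\Psi(T)\ge b(s)^\gamma t^{1/q}.$$
Thus $\Psi(T)^{q-1}(\Psi(t)-\Psi(s))\ge b(s)^{q-1}(t-s)$, which gives the claim.

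Suppose next that $0<s<t/2$. Split $J$ at $2s$, and use $\Psi(2s)-\Psi(s)\ge2^{-\gamma}b(s)^\gamma s^{1/q}$. This gives
$$J(s,t)\le qb(s)^\gamma s^{1/q}+2^\gamma\big(\Psi(t)-\Psi(2s)\big)\le2q\big(\Psi(t)-\Psi(s)\big).$$
The resulting bound also holds for $s=0$, since $J(0,t)\le\Psi(t)$. Raise it to the power $q$ and use $\Psi(t)-\Psi(s)\le\Psi(T)$. ∎

Assume (A) and (B). Since $a,b\ge1$, the constants in statement 2 can be absorbed by replacing $a$ with a multiple of itself.

### 4.1 Two-sided bounds, and one-sided bounds for even $m$

Let $u$ be a null solution. Suppose that $|u|\le e^{a(|x|)b(t)}$, or that $m$ is even and $u\ge-e^{a(|x|)b(t)}$. Put
$$\delta_j=\frac{2^j}{C_1a(2^{j+1})^\gamma}.$$
By (6), $\sum\delta_j^q=\infty$.

Fix $t\in(0,T]$ and an integer $i\ge1$. Define $t_i=t$ and, for $j\ge i$,
$$\Psi(t_{j+1})=\big(\Psi(t_j)-\delta_j^q/C_b\big)_+ .$$
There is a first index $N$ with $t_N=0$. Lemma 7 gives $J(t_{j+1},t_j)\le\delta_j$ for $i\le j<N$. For these $j$ let $S_j=\sup_{B_{2^j}}|u(\cdot,t_j)|$, and let $S_N=0$.

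For $x\in B_{2^j}$, apply (3) on $B_{2^j}(x)\times(t_{j+1},t_j]$. Take $M=1$, and in place of $b$ take
$$\beta(\sigma)=a(2^{j+1})\,b(t_{j+1}+\sigma).$$
This is allowed, because
$$C_1I_\beta(t_j-t_{j+1})=C_1a(2^{j+1})^\gamma J(t_{j+1},t_j)\le2^j .$$
We obtain $S_j\le2\kappa S_{j+1}+e^{-c_1D(2^j,T)}$. Therefore
$$\sup_{B_{2^i}}|u(\cdot,t)|\le\sum_{j\ge i}(2\kappa)^je^{-c_1D(2^j,T)}.$$
The right side is the tail of a convergent series. Letting $i\to\infty$ gives $u(\cdot,t)=0$.

### 4.2 One-sided bounds for odd $m$

Now $\partial_tu=\Delta^mu$, and $u$ is a null solution with $u\ge-e^{a(|x|)b(t)}$. We derive a two-sided bound.

Fix $0<\delta<\min(1,T)$. For $x\in\mathbb R^n$ and $0<t\le T-\delta$, set
$$h=\Big(\frac\delta{1+|x|}\Big)^{1/(q-1)},\qquad z(s)=\Big(1-\frac{s-t}\delta\Big)x,\qquad\psi(y,s)=\phi\Big(\frac{y-z(s)}h\Big),$$
where $t\le s\le t+\delta$. Since $|z'|\le h^{1-q}$, Lemma 5 gives
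$$\partial_s\psi+\Delta^m\psi\ge-Ch^{-q}\psi .$$
The solution $w=u+e^{a(|x|+1)b(t)}$, with $x$ and $t$ fixed, is nonnegative on the support of $\psi$. Hence $\frac d{ds}\int w\psi\ge-Ch^{-q}\int w\psi$.

At time $t+\delta$ the support of $\psi$ lies in $\overline B_1$, and $u$ is bounded on $\overline B_1\times[\delta,T]$. Also $h^{-q}=((1+|x|)/\delta)^{1/\gamma}$. Integrating the differential inequality therefore gives
$$\int_{B_{h/2}(x)}|u(\cdot,t)|\le A\exp\big(A|x|^{1/\gamma}+a(|x|+1)b(t)\big),$$
with $A$ independent of $x$ and $t$.

Apply (5) with radius $\min\{h/2,(t/2)^{1/q}\}$. After increasing $A$,
$$|u(x,t)|\le At^{-n/q}\exp\big(A|x|^{1/\gamma}+a(|x|+1)b(t/2)\big).$$
This is at most $e^{\tilde a(|x|)\tilde b(t)}$ for functions of the form (7). By §4.1, $u=0$ for $t\le T-\delta$. Let $\delta\to0$. ∎

## 5. Necessity

We construct a nonzero null solution when (B) fails, and another when (A) fails. Both depend on one space variable, so we may take $n=1$. They satisfy $|v|\le e^{b(t)}$ and $|v|\le e^{a(|x|)}$ respectively. Since $a,b\ge1$, this shows that statement 3 implies statement 1 and completes the proof of Theorem 1.

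### 5.1 Failure of (B)

**Proposition 8.** If $I_b(T)=\infty$, there is a null solution on $\mathbb R\times(0,T]$ with $|v(x,t)|\le e^{b(t)}$ and $v(\cdot,t)\not\equiv0$ for every $t\in(0,T]$.

*Proof.* **Step 1: parameters.** Let $\tau_j=2^{-j}T$ and $b_j=b(\tau_j)$ for $j\ge0$. Put $e_1=b_0$ and $e_j=b_{j-1}-b_{j-2}\ge0$ for $j\ge2$. Then $\sum_{j\le k}e_j=b_{k-1}$.

By monotonicity, $I_b(T)=\infty$ implies $\sum_kb_{k-1}^\gamma\tau_k^{1/q}=\infty$. We have $b_{k-1}^\gamma\le\sum_{j\le k}e_j^\gamma$ and $\sum_{k\ge j}\tau_k^{1/q}\le C\tau_j^{1/q}$. Hence $\sum_je_j^\gamma\tau_j^{1/q}=\infty$.

For $j\ge1$ define
$$\alpha_j=\min\{e_j/q,\ \tau_j^{-1/(q-1)}\},\qquad\rho_j=\alpha_j^\gamma\tau_j^{1/q}=\min\{q^{-\gamma}e_j^\gamma\tau_j^{1/q},\ 1\}.$$
Then
$$\sum_j\rho_j=\infty,\qquad q\sum_{j\le k}\alpha_j\le b_{k-1},\qquad\sum_{j\le k}\alpha_j\le C\tau_k^{-1/(q-1)}. \tag{9}$$

**Step 2: a holomorphic function.** For $\operatorname{Im}z\ge0$ let
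$$f(z)=iz\Big(\frac z{z+i}\Big)^{q-1}.$$
In this half-plane $|z+i|\ge\max(1,|z|)$. Hence
$$|f(z)|\le|z|^q,\qquad|f(z)-iz|\le(q-1)|z|\,\Big|\frac z{z+i}-1\Big|\le q .$$
Put $f_j(\zeta)=\alpha_jf(\rho_j\zeta/\alpha_j)$, and $f_j=0$ if $\alpha_j=0$. Then
$$|f_j(\zeta)|\le\tau_j|\zeta|^q,\qquad\operatorname{Re}f_j(\zeta)\le q\alpha_j-\rho_j\operatorname{Im}\zeta .$$
So $\Phi=\sum_{j\ge1}f_j$ is continuous on the closed upper half-plane and holomorphic in its interior. It satisfies $\Phi(-\bar\zeta)=\overline{\Phi(\zeta)}$.

Use the second bound on $f_j$ for $j\le k$ and the first for $j>k$. For every $k\ge1$ this gives
$$\operatorname{Re}\Phi(\zeta)\le q\sum_{j\le k}\alpha_j-\Big(\sum_{j\le k}\rho_j\Big)\operatorname{Im}\zeta+\tau_k|\zeta|^q .$$

We choose $k$ in two ways. Given $t\in(0,T]$, take $k$ with $\tau_k\le t\le\tau_{k-1}$. By (9),
$$\operatorname{Re}\Phi(\xi)\le b(t)+t\xi^q\qquad(\xi\in\mathbb R). \tag{10}$$
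Given $\zeta$ of large modulus, take instead $k$ with $\tau_k\le|\zeta|^{1-q}<\tau_{k-1}$. By (9),
$$\operatorname{Re}\Phi(\zeta)\le C|\zeta|-R(|\zeta|)\operatorname{Im}\zeta,\qquad\text{where }0\le R(r)\to\infty\text{ as }r\to\infty. \tag{11}$$

**Step 3: the solution.** Set
$$F(\zeta)=\frac{e^{\Phi(\zeta)}}{\pi(1-i\zeta)^2},\qquad v(x,t)=\int_{\mathbb R}e^{ix\xi-t\xi^q}F(\xi)\,d\xi .$$
By (11), $v$ is a smooth solution for $t>0$. It is real by the symmetry of $\Phi$. By (10),
$$|v(x,t)|\le e^{b(t)}\int_{\mathbb R}\frac{d\xi}{\pi(1+\xi^2)}=e^{b(t)} .$$
For each $t>0$, $v(\cdot,t)$ is the Fourier transform of a nonzero integrable function, so it is not identically zero.

It remains to find the initial value. Let $\vartheta=\pi/(4q)$. Since $q$ is even, $\operatorname{Re}\zeta^q\ge|\zeta|^q/\sqrt2$ in the sectors $0\le\arg\zeta\le\vartheta$ and $\pi-\vartheta\le\arg\zeta\le\pi$. By (11) and Cauchy's theorem, for $t>0$,
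$$v(x,t)=\int_\Gamma e^{ix\zeta-t\zeta^q}F(\zeta)\,d\zeta,$$
where $\Gamma$ is the boundary of $\Sigma=\{\vartheta\le\arg\zeta\le\pi-\vartheta\}$, oriented from left to right.

In $\Sigma$, (11) shows that $F(\zeta)=O(e^{-N|\zeta|})$ for every $N$. On $\Gamma$ we have $|e^{-t\zeta^q}|\le1$. By dominated convergence,
$$v(x,t)\to\int_\Gamma e^{ix\zeta}F(\zeta)\,d\zeta\qquad(t\downarrow0),$$
locally uniformly in $x$. The last integral is zero, by Cauchy's theorem in $\Sigma$. ∎

**Proof of the converse in Theorem 2.** The solution just constructed is unbounded on $\mathbb R^n\times(0,t_0]$. Otherwise §4.1, with constant $a$ and $b$, would force it to vanish there. Its spatial translates are null solutions satisfying the same bound $|v|\le e^b$. So the supremum in Theorem 2 is infinite. ∎

By §2, each of these translates is the Laplacian of a null solution. Hence the local estimate for $\Delta u$ also fails when (B) fails.

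### 5.2 Failure of (A)

We use Tychonoff's series, as in [SW, §5]. Suppose $\int_1^\infty(r/a(r))^{q-1}dr<\infty$. For $k\ge1$ let
$$\mu_k=q3^q\int_0^\infty\frac{r^{q-1}}{\max(k,a(r))^q}\,dr .$$
This sequence is positive and nonincreasing. It is summable, because $\sum_k\max(k,A)^{-q}\le3A^{1-q}$ for $A\ge1$. Restricting the integral to $[0,|x|]$ gives
$$\mu_k\ge\Big(\frac{3|x|}{\max(k,a(|x|))}\Big)^q. \tag{12}$$

For any positive, nonincreasing, summable sequence $(\mu_k)$ there is a nonzero real $g\in C_c^\infty(\mathbb R)$ with $|g|\le1$ and $|g^{(k)}|\le(\mu_1\cdots\mu_k)^{-1}\le\mu_k^{-k}$; see [Hö, Theorem 1.3.5]. Translate $g$ so that $\min\operatorname{supp}g=0$. With $\omega=(-1)^{m+1}$, put
$$v(x,t)=\frac12\sum_{k\ge0}\omega^kg^{(k)}(t)\frac{x^{qk}}{(qk)!}.$$
By (12) and the inequality $(qk)!\ge(qk/e)^{qk}$, for $k\ge1$ we have
$$\|g^{(k)}\|_\infty\frac{|x|^{qk}}{(qk)!}\le\frac{\big(\max(k,a(|x|))/3\big)^{qk}}{(qk)!}\le\frac{a(|x|)^{qk}}{(qk)!}+2^{-k}.$$
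Hence $|v|\le\frac12(e^{a(|x|)}+1)\le e^{a(|x|)}$.

The same bound shows that $\sum_k\|g^{(k)}\|_\infty z^{qk}/(qk)!$ is entire. The series for $v$ can therefore be differentiated termwise in both variables, and $\partial_tv=\omega\partial_x^qv$. Finally, $v(\cdot,0)=0$, while $v(0,t)=g(t)/2$ is not identically zero on $(0,T]$. ∎

## 6. Proof of Theorem 4

**(a)** Let $u_1,u_2$ be two such solutions. Put $v_i=\Delta u_i$, or $v_i=u_i$ for the second version. Let $v_0$ be their common initial value.

By (4) and the growth bound on $v_0$, there is $t_*\in(0,T)$ such that $V=K(\cdot,t)*v_0$ is a solution on $\mathbb R^n\times(0,t_*]$ with initial value $v_0$ and $|V|\le Ae^{A|x|^{4/3}}$ for some $A$. Each $v_i-V$ is a null solution bounded below by $-e^{\tilde a(|x|)b(t)}$, with $\tilde a$ of the form (7). By Theorem 1, $v_1=V=v_2$ for $t\le t_*$.

For $t_*<t\le T$, apply the one-sided case of Lemma 6 with $\rho=T^{1/4}$ and $\tau=t-t_*$. Since $b\le b(t_*)$ on $[t_*,T]$, it gives $|v_i(x,t)|\le e^{\tilde a(|x|)}$, with a larger constant in (7).

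So the null solution $v_1-v_2$ is bounded in absolute value by $2e^{\tilde a(|x|)}$ on $\mathbb R^n\times(0,T]$. By Theorem 1 it vanishes. Since $\Delta$ is injective on null solutions, $u_1=u_2$.

**(b)** On the closed first quadrant let $G(\zeta)=\exp\big(-(e^{-i\pi/4}\zeta)^{3/2}\big)$, using the principal branch. Then $|G(\zeta)|\le e^{-\nu|\zeta|^{3/2}}$, where $\nu=\cos(3\pi/8)>0$. Define
$$W(x,t)=\operatorname{Re}\int_0^\infty\big(e^{x_1\xi}G(\xi)-ie^{ix_1\xi}G(i\xi)\big)e^{-t\xi^4}d\xi,$$
$$P(x,t)=\int_0^\infty\big(e^{x_1\xi-t\xi^4}+2\big)e^{-\nu\xi^{3/2}}d\xi .$$
Both are smooth solutions on $\mathbb R^n\times[0,\infty)$. Comparing integrands gives
$$P\pm W>0,\qquad\Delta(P\pm W)\ge-\int_0^\infty\xi^2e^{-\nu\xi^{3/2}}d\xi .$$
Cauchy's theorem for $e^{x_1\zeta}G(\zeta)$ in the quadrant gives $W(\cdot,0)=0$.

The function $W(0,t)$ is real analytic for $t>0$, and
$$t^{1/4}W(0,t)\to\int_0^\infty e^{-\xi^4}d\xi\ne0\qquad(t\to\infty).$$
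So it does not vanish identically on $(0,T]$. Thus $P+W$ and $P-W$ are the required solutions. ∎
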